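\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\qs}[2]{\genfrac{\langle}{\rangle}{0pt}{}{#1}{#2}}
\newcommand{\qm}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{$q$-Trinomial identities for the $\phi_{1,2}$ perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We expand the $q$-trinomial coefficients in Burge's products of two
$q$-binomial coefficients, in a range of parameters where the known
transformations produce minus signs, and show that the connection
coefficients are nevertheless subtraction-free multiple sums. The signs are
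removed by multiplying the Rogers--Selberg identity by its image under
$q\to1/q$. As a result we obtain boson--fermion polynomial identities and
Rogers--Ramanujan-type identities for the $\phi_{1,2}$ perturbation of every
minimal model in which $\phi_{1,2}$ has positive conformal weight. This
includes the entire unitary series.
\end{abstract}

\section{Introduction}
Let $(a;q)_n=(a)_n=\prod_{l=0}^{n-1}(1-aq^l)$. The $q$-binomial coefficient
$\qbin{n}{k}$ equals $(q)_n/((q)_k(q)_{n-k})$ for $0\le k\le n$ and is zero
otherwise. The $q$-trinomial coefficients of Andrews and Baxter~\cite{AB87}
are $q$-analogues of the coefficients of $(x+1+x^{-1})^L$. We need just one of
them,
\begin{equation*}
\qbin{L}{a}_2=\sum_{k\ge0}q^{k(k+a)}\qbin{L}{k}\qbin{L-k}{k+a}=\qbin{L}{-a}_2 .
\end{equation*}

Both $\qbin{2L}{L-a}$ and $\qbin{L}{a}_2$ tend to $1/(q)_\infty$ as
$L\to\infty$, so either can be used to approximate Virasoro characters by
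polynomials. Let $1<p<p'$ be coprime, and let $1\le r<p$ and $1\le s<p'$
satisfy $|p'r-ps|=1$. The normalized character of lowest conformal weight in
the minimal model $M(p,p')$ is
\begin{equation}\label{chi}
\chi^{(p,p')}_{r,s}(q)=\frac1{(q)_\infty}\sum_{j\in\Z}
\Bigl\{q^{j(pp'j+1)}-q^{(pj+r)(p'j+s)}\Bigr\}.
\end{equation}
Different polynomial approximations of \eqref{chi} belong to different
integrable perturbations of $M(p,p')$, and a guiding idea of the subject is
that each should have a \emph{fermionic} representation. By this we mean a sum
without minus signs, over a number of variables independent of $L$ and subject
to linear constraints, of a quadratic power of $q$ times a product of
$q$-binomial coefficients. We allow a fixed finite number of such sums, and
binomials in base $q^2$.

For the $\phi_{1,3}$ perturbation, $1/(q)_\infty$ is replaced by
$\qbin{2L}{L-p'j}$ in the first term of \eqref{chi} and by
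$\qbin{2L}{L-p'j-s}$ in the second~\cite{ABF84,FB85}. Here fermionic
representations are known for all $p$ and $p'$~\cite{BM96,BMS98,FLW98,Welsh05}.
The $\phi_{2,1}$ and $\phi_{1,5}$ perturbations lead to $q$-trinomials. Their
fermionic representations were studied by Berkovich, McCoy and
Pearce~\cite{BMP98}, many of whose conjectures were proved by
Warnaar~\cite{W99} by connecting $q$-trinomials to $q$-binomials. Further
infinite families were obtained from refined $q$-trinomial coefficients
in~\cite{W01,W03}, and related alternating sums were interpreted in terms of
lattice paths in~\cite{BMW11,FFJMT08}.

The remaining perturbation is $\phi_{1,2}$, for which the polynomial is
\begin{equation}\label{B}
B_L(p,p')=\sum_{j\in\Z}\Bigl\{q^{j(pp'j+1)}\qbin{L}{2p'j}_2
-q^{(pj+r)(p'j+s)}\qbin{L}{2p'j+2s}_2\Bigr\}.
\end{equation}
For $p'=p+1$ this is a one-dimensional configuration sum of the dilute A$_p$
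model~\cite{WPSN94}. The first case, $B_L(3,4)$, corresponds to the Ising model
in a magnetic field, and Warnaar and Pearce~\cite{WP94} proved that it equals a
fermionic sum based on E$_8$. Expressions based on E$_7$ and E$_6$ were
proposed for $(4,5)$ and $(6,7)$; see~\cite{WP94,WP96,W01}. As far as we know,
no fermionic representation of \eqref{B} has been found for any infinite
family of models. The transformations of~\cite{W99} do not provide one, since
they turn \eqref{B} into $q$-binomial sums with negative or half-integral
parameters.

In this paper we solve the problem whenever the weight $(3p-2p')/4p'$ of
$\phi_{1,2}$ is positive. We show that
\begin{equation*}
B_L(p,p')=\sum_{\gamma,\nu\ge0}C_L(\gamma,\nu)\,F_{3p-2p',\,p'-p}(\gamma,\nu)
\qquad\text{for } p<p'<3p/2 .
\end{equation*}
Here $F$ is a doubly bounded fermionic polynomial of $\phi_{1,3}$ type, and
$C_L$ is an explicit fermionic sum that does not depend on the model. In
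particular, all these $\phi_{1,2}$ identities become corollaries of
$q$-binomial identities.

The connection coefficients $C_L$ are derived in section~\ref{seccon}, in a
form that still contains an alternating sum. The main step, carried out in
section~\ref{secsign}, is to remove its signs. The resulting polynomial and
character identities are given in section~\ref{secid}. An appendix collects the
standard summations that we use.

\section{Connection coefficients}\label{seccon}
Almost all powers of $q$ disappear from our formulas if we use binomials that
are invariant under $q\to1/q$. Put $[x]=(q^{x/2}-q^{-x/2})/(q^{1/2}-q^{-1/2})$,
and for $x\in\Z$ and $k\ge0$ define
\begin{equation*}
\qs{x}{k}=\prod_{l=1}^k\frac{[x-l+1]}{[l]},\qquad
\qm{x}{k}=\qs{x+k-1}{k}=(-1)^k\qs{-x}{k}.
\end{equation*}
Both symbols are zero for $k<0$, and a subscript $q^2$ indicates that $q$ is
replaced by $q^2$. For $x\ge0$ we have
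\begin{equation}\label{conv}
\qs{x}{k}=q^{-k(x-k)/2}\qbin{x}{k}=\qs{x}{x-k},
\end{equation}
so both symbols have nonnegative coefficients when $x\ge0$. For $n\ge0$ let
$P_n(z)=(zq^{(1-n)/2})_n$. By the $q$-binomial theorem,
\begin{equation}\label{P}
P_n(-z)=\sum_k\qs{n}{k}z^k,\qquad
\frac1{P_n(z)}=\sum_k\qm{n}{k}z^k,\qquad
\frac1{P_n(z)P_n(-z)}=\sum_k\qm{n}{k}_{q^2}z^{2k}.
\end{equation}
Comparing factors we also have
\begin{equation}\label{Pfac}
P_{2n+1}(z^2)=P_n(z)P_n(-z)P_{n+1}(z)P_{n+1}(-z).
\end{equation}

For $x,y\in\frac12\Z$, $\alpha\in x+\Z$ and $\beta\in y+\Z$, we normalize
Burge's product~\cite{Burge93} as
\begin{equation*}
b(\alpha,\beta;x,y)=q^{xy-\alpha\beta}
\qbin{\alpha+\beta+x-y}{\alpha+x}\qbin{\alpha+\beta-x+y}{\alpha-x}.
\end{equation*}
It is invariant under $(x,y)\to(-x,-y)$ and under
$(\alpha,x)\leftrightarrow(\beta,y)$. If $x,y\ge0$ it vanishes unless
$\alpha\ge x$ and $\beta\ge y$, and
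\begin{equation*}
b(\alpha,\beta;x,y)=\qs{\alpha+\beta+x-y}{\beta-y}\qs{\alpha+\beta-x+y}{\alpha-x}.
\end{equation*}

Our aim is to expand $q$-trinomials in terms of $b$. For $d\in\Z$ and integers
$N,m,\gamma,\delta\ge0$, put $c=d+2m+\gamma+\delta$ and
\begin{equation}\label{Om}
\Omega(d,N;m,\gamma,\delta)=\sum_{l\ge\max(0,-d)}
\qs{-d-1}{N-l}\qm{c+l}{l}\qm{d+l}{m}_{q^2}\qs{d+l+\gamma}{\gamma+\delta}.
\end{equation}
For integers $L,\gamma,\nu\ge0$ define
\begin{equation}\label{C}
C_L(\gamma,\nu)=\sum q^{L\beta/2}\qm{L-\beta+1}{m_0}_{q^2}
\qs{\gamma}{\delta-2\nu}\,\Omega(L-2\beta+2m_0,N;m,\gamma,\delta),
\end{equation}
where $\beta=2m_0+2m+\gamma+\delta+N$ and the sum is over all
$m_0,m,\delta,N\ge0$ with $\beta\le L$.

\begin{theorem}\label{thmcon}
Let $x,y$ be integers with $xy\ge0$, and put $u=x+3y$ and $v=x+2y$. Then for
$L\ge0$,
\begin{equation}\label{con}
q^{uv}\qbin{L}{2u}_2=\sum_{\gamma,\nu\ge0}C_L(\gamma,\nu)\,b(\gamma,\nu;x,y).
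\end{equation}
\end{theorem}

The proof requires three lemmas. The first is the Burge
transform~\cite{Burge93}, which we need for half-integers as well.

\begin{lemma}\label{lemB}
Let $x,y\in\frac12\Z$ be nonnegative, $\alpha\in x+y+\Z$ and $\beta\in y+\Z$.
Then
\begin{equation*}
b(\alpha,\beta;x+y,y)=\sum_{\mu\in y+\Z}\qs{2\alpha+\beta-\mu}{\beta-\mu}
b(\alpha-\mu,\mu;x,y).
\end{equation*}
\end{lemma}
\begin{proof}
Both sides vanish unless $\alpha\ge x+y$ and $\beta\ge y$. In that case
\begin{equation*}
b(\alpha-\mu,\mu;x,y)=\qs{\alpha+x-y}{\mu-y}\qs{\alpha-x+y}{\mu+y},
\end{equation*}
and the sum over $k=\beta-\mu$ is an instance of \eqref{S1}.
\end{proof}

For integers $\alpha,\beta,L,M,i,j\ge0$ we set
\begin{align*}
g_\alpha(z;i,j)&=\sum_{\mu\in j/2+\Z}b(\alpha,\mu;i,j/2)\,z^{2\mu}
=\sum_{k\ge0}\qs{\alpha+i+k}{k}\qs{\alpha-i+j+k}{\alpha-i}z^{j+2k},\\
\tau(\alpha,\beta;i,j)&=[z^\beta]\,P_\alpha(-z)g_\alpha(z;i,j),\\
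\sigma(L,M;i,j)&=\sum_{\substack{k,n\ge0\\ n+2k=L-i-j}}
\qs{M+n}{n}\qs{M-i}{k}\qs{M+i}{k+i+j},
\end{align*}
where $[z^\beta]$ extracts the coefficient of $z^\beta$. Up to normalization,
$\tau$ and (for $M\ge i$) $\sigma$ are Warnaar's refined $q$-trinomial
coefficients $\mathcal T$ and $\mathcal S$~\cite{W01,W03}. The next lemma is
also due to him~\cite{W03}. We include a proof because our binomials do not
vanish when the upper entry is negative.

\begin{lemma}\label{lemW}
For $L,M,i,j\ge0$,
\begin{equation}\label{st}
\sigma(L,M;i,j)=\sum_{\alpha+\beta=L}\qs{M+\alpha}{L}\tau(\alpha,\beta;i,j)
\end{equation}
and
\begin{equation}\label{top}
q^{(i+j)j/2}\qbin{L}{i+j}_2=\sum_{\alpha+\beta=L}q^{L\beta/2}\tau(\alpha,\beta;i,j).
\end{equation}
\end{lemma}
\begin{proof}
We apply \eqref{S2} twice to the summand of $\sigma$:
\begin{align*}
\qs{M+i}{k+i+j}\qs{M+n}{n}&=\sum_h\qs{L-k-i}{h}\qs{i}{n-h}\qs{M+i+h}{L-k},\\
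\qs{M+i+h}{L-k}\qs{M-i}{k}&=\sum_l\qs{L-k-h-2i}{l}\qs{k+h+2i}{k-l}\qs{M+i+h+l}{L}.
\end{align*}
The restrictions $k,n\ge0$ can now be dropped, since they hold for every
nonzero term. Replace $k$ and $l$ by $\alpha=i+h+l$ and $\kappa=k-l$, and write
$\beta=L-\alpha$ and $e=\beta-j-2\kappa$. Then
$\qs{i}{n-h}=\qs{i}{\alpha-e-h}$, and $\qs{M+\alpha}{L}$ is multiplied by
\begin{equation*}
\sum_\kappa\qs{\alpha+i+\kappa}{\kappa}
\sum_h\qs{\beta-\kappa+h}{h}\qs{i}{\alpha-e-h}\qs{\beta-\kappa-i}{\alpha-i-h}.
\end{equation*}
By \eqref{S1} the inner sum is
$\qs{\alpha-i+j+\kappa}{\alpha-i}\qs{\alpha}{e}$. The expression therefore
vanishes for $\beta<0$ and equals $\tau(\alpha,\beta;i,j)$ otherwise, which
proves \eqref{st}. To obtain \eqref{top}, multiply by $q^{LM/2}(q)_L$, use
\eqref{conv} and let $M\to\infty$.
\end{proof}

The third lemma relates $\sigma$ to $g$ with different arguments.

\begin{lemma}\label{lemE}
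For $M,i,j\ge0$,
\begin{equation*}
\sum_{L\ge0}\sigma(L,M;i,j)z^L=P_{M+1}(-z)P_M(z)P_M(-z)\,g_M(z;j,i+j).
\end{equation*}
\end{lemma}
\begin{proof}
In the notation of the appendix, the left-hand side is
\begin{equation*}
\frac{z^{i+j}}{P_{M+1}(z)}\qs{M+i}{i+j}\Phi(i-M,j-M;i+j+1;z^2).
\end{equation*}
By \eqref{Euler} this equals
\begin{equation*}
\frac{P_{2M+1}(z^2)}{P_{M+1}(z)}\sum_{k\ge0}\qs{M+j+k}{k}\qs{M+i+k}{i+j+k}z^{i+j+2k}.
\end{equation*}
The last sum is $g_M(z;j,i+j)$, and \eqref{Pfac} completes the proof.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmcon}]
Both sides are invariant under $(x,y)\to(-x,-y)$, so let $x,y\ge0$. Put
$i=x+4y$ and $j=x+2y$. The left-hand side of \eqref{con} is then the left-hand
side of \eqref{top}, and it remains to expand $\tau(\alpha,\beta;i,j)$.

Define $f(M,\rho)=[z^\rho]\,P_{M+1}(-z)g_M(z;2y,j)$. By lemma~\ref{lemE},
equation \eqref{st} and the definition of $\tau(\gamma,\delta;x,2y)$,
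\begin{equation}\label{f}
f(M,\rho)=\sum_{\substack{m,\gamma,\delta,\nu\ge0\\2m+\gamma+\delta=\rho}}
\qm{M}{m}_{q^2}\qs{M+\gamma}{\gamma+\delta}\qs{\gamma}{\delta-2\nu}b(\gamma,\nu;x,y).
\end{equation}
Two applications of lemma~\ref{lemB} lower the third argument of
$b(\alpha,\mu;i,j/2)$ from $i$ to $i-j=2y$. Call the two summation variables
$\mu'$ and $\mu''$, and put $n=\mu'-\mu''$ and $M=\alpha-\mu'-\mu''$. Summing
over $\mu$ by \eqref{P} we find
\begin{equation*}
g_\alpha(z;i,j)=\frac1{P_{2\alpha+1}(z^2)}\sum_{M,n\ge0}
z^{\alpha-M+n}\qs{\alpha+M}{n}\,[w^{\alpha-M-n}]\,g_M(w;2y,j).
\end{equation*}
Multiply by $P_\alpha(-z)$, use \eqref{Pfac}, and express $g_M$ in terms of
$f$. This gives
\begin{equation}\label{tauom}
\tau(\alpha,\beta;i,j)=\sum_{m_0\ge0}\qm{\alpha+1}{m_0}_{q^2}\omega(\alpha,\beta-2m_0),
\end{equation}
where
\begin{equation*}
\omega(\alpha,\beta')=\sum_{M,\rho\ge0}f(M,\rho)
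\sum_{n\ge0}\qs{\alpha+M}{n}\qm{\alpha}{l-n}\qs{-M-1}{k-n},
\end{equation*}
with $d=\alpha-\beta'$, $l=M-d$ and $k=\alpha-M-\rho$. The sum over $n$ can be
carried out by \eqref{S1}:
\begin{equation*}
(-1)^l\sum_{n\ge0}\qs{n-\alpha-M-1}{n}\qs{-\alpha}{l-n}\qs{-M-1}{k-n}
=\qs{-d-1}{k}\qm{M+\rho}{l}.
\end{equation*}
Now insert \eqref{f} and put $N=k+l=\beta'-\rho$. The sum over $M=d+l\ge0$
becomes $\Omega(d,N;m,\gamma,\delta)$. Since $\alpha=L-\beta$ and
$\beta'=\beta-2m_0$, we have $d=L-2\beta+2m_0$, and \eqref{top} turns into
\eqref{con}.
\end{proof}

\section{Removing the signs}\label{secsign}
If $d<0$, all upper entries in \eqref{Om} are nonnegative and $\Omega$ is free
of subtractions. If $d\ge0$ the sum alternates, and this is the only source of
signs in \eqref{C}. We now show that the signs cancel.

For integers $c,N\ge0$ define
\begin{equation}\label{H}
H(c,N)=\sum q^{3(\eta-\eta')(n_1+n_2+1+c/2)}
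\qm{2c-1+6e+4n_1+5n_2}{n_1}\qm{3c+6e+5n_1+5n_2}{n_2},
\end{equation}
where $e=\eta+\eta'$ and the sum is over $\eta,\eta'\in\{0,1\}$ and
$n_1,n_2\ge0$ with $2n_1+3n_2+3e=N$. The only negative upper entry that can
occur is in $\qm{-1}{0}=1$, so \eqref{H} is free of subtractions.

\begin{theorem}\label{thmpos}
For $d\ge0$ and $c=d+2m+\gamma+\delta$,
\begin{multline}\label{Ompos}
\Omega(d,N;m,\gamma,\delta)=\sum
\qm{d+N}{i_0}_{q^2}\qm{3d+2N+2i_0+1}{i_1}\qm{2d+N+2i_0+i_1+1}{i_2}_{q^2}\\
\times\qs{d+\gamma+N'}{j_0}\qs{2d+2m+\gamma+N'+j_1+1}{j_1}H(c,N'),
\end{multline}
where the sum is over $i_0,i_1,i_2,j_0,j_1,N'\ge0$ such that
\begin{equation}\label{constr}
i_0+i_1+i_2=m,\qquad j_0+j_1=\gamma+\delta,\qquad N'+i_1+2i_2+j_1=N .
\end{equation}
Hence \eqref{C}, with $\Omega$ given by \eqref{Om} for $d<0$ and by
\eqref{Ompos} for $d\ge0$, is a fermionic representation of $C_L(\gamma,\nu)$.
\end{theorem}

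The method of proof is to factor a generating function of $q$-binomials into a
series and its image under $q\to1/q$, transform each factor separately, and
multiply out again. Factorizations of this kind are familiar from quantum
dilogarithm identities; see, e.g.,~\cite{KMT18}. We also borrow
from~\cite{KRSS19} the device of absorbing a finite product into additional
summation variables.

We work with formal power series over $\mathbb Q(q^{1/2})$, and a bar denotes
the substitution $q\to1/q$ in each coefficient. Let
$\varepsilon_n(q)=(-1)^nq^{n^2/2}/(q)_n$. The series
$\sum_n\varepsilon_n(q)z^n$ equals $(zq^{1/2})_\infty$ and its bar equals
$1/(zq^{1/2})_\infty$. The $q$-binomial theorem therefore gives, for all
$x\in\Z$,
\begin{equation}\label{split}
\qm{x}{n}=\sum_{n'+n''=n}\varepsilon_{n'}(q)\,\varepsilon_{n''}(1/q)\,q^{x(n'-n'')/2}.
\end{equation}

\begin{lemma}\label{lemD}
Let $w_1,\dots,w_t$ be positive integers and let $A$ be a $t\times t$ integer
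matrix with $w_iA_{ij}=w_jA_{ji}$. For $\lambda\in\Z^t$ put
\begin{equation*}
G_\lambda(z_1,\dots,z_t)=\sum_{n_1,\dots,n_t\ge0}\,\prod_{i=1}^t
\varepsilon_{n_i}(q^{w_i})\,z_i^{n_i}q^{w_in_i(\lambda+An)_i/2}.
\end{equation*}
If $\lambda\equiv\lambda'\pmod 2$, then
\begin{equation*}
G_\lambda\overline{G_{\lambda'}}=\sum_{n_1,\dots,n_t\ge0}\,\prod_{i=1}^t
z_i^{n_i}q^{w_in_i(\lambda_i-\lambda'_i)/4}
\qm{\frac12(\lambda_i+\lambda'_i)+(An)_i}{n_i}_{q^{w_i}}.
\end{equation*}
\end{lemma}
\begin{proof}
Expand each factor on the right by \eqref{split}, with $n=n'+n''$. By the
symmetry of $w_iA_{ij}$,
\begin{equation*}
\sum_iw_i(n'_i-n''_i)(An)_i=\sum_iw_in'_i(An')_i-\sum_iw_in''_i(An'')_i,
\end{equation*}
so the sums over $n'$ and $n''$ decouple into $G_\lambda$ and
$\overline{G_{\lambda'}}$.
\end{proof}

The essential cancellation takes place in the next lemma.

\begin{lemma}\label{lemH}
For $c,N\ge0$,
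\begin{equation}\label{key}
\sum_{l=0}^N\qs{-c-1}{N-l}\qm{c+l}{l}=H(c,N).
\end{equation}
\end{lemma}
\begin{proof}
Put $a=-zq^{c/2}$. Apply lemma~\ref{lemD} with $t=w_1=1$ to each of the series
$\sum_k\qm{c+1}{k}(-z)^k$ and $\sum_l\qm{c+l}{l}z^l$, taking $A=0$ and $A=1$
respectively. This shows that the left-hand side of \eqref{key} is
$[z^N]\,R\overline R$, where
\begin{equation*}
R=(aq)_\infty\sum_{l\ge0}\frac{a^lq^{l^2}}{(q)_l}.
\end{equation*}
Rewrite $R$ by the Rogers--Selberg identity \eqref{RS}. Splitting
$1-aq^{2n}=(1-aq^n)+aq^n(1-q^n)$ and shifting $n\to n+1$ in the second part, we
get
\begin{equation*}
R=\sum_{n\ge0}(-1)^na^{2n}q^{n(5n-1)/2}\bigl(1-a^3q^{6n+3}\bigr)\frac{(aq)_n}{(q)_n}.
\end{equation*}
Next substitute
\begin{equation*}
\frac{(aq)_n}{(q)_n}=\sum_{n_1+n_2=n}\frac{(-a)^{n_2}q^{n_2(n_2+1)/2}}{(q)_{n_1}(q)_{n_2}}.
\end{equation*}
The result is
\begin{equation*}
R=\sum_{\eta\in\{0,1\}}z^{3\eta}q^{3\eta(1+c/2)}\,
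G_{(2c-1+12\eta,\;3c+12\eta)}(z^2,z^3),
\qquad w=(1,1),\quad A=\begin{pmatrix}4&5\\5&5\end{pmatrix}.
\end{equation*}
Multiplying out $R\overline R$ by lemma~\ref{lemD} gives \eqref{H}.
\end{proof}

For instance, the alternating sum \eqref{key} equals $1$, $0$, $[2c+3]$,
$[3c+7]$ and $\qs{2c+8}{2}$ for $N=0,\dots,4$. To reduce \eqref{Om} to
\eqref{key} we must absorb its last two factors into the first. One of them is
taken care of by \eqref{S3}, and the other by the following quadratic analogue.

\begin{lemma}\label{lemQ}
For integers $D,m\ge0$ and $x,k\in\Z$,
\begin{multline*}
\qs{-D}{k}\qm{x-k}{m}_{q^2}\\
=\sum_{i_0+i_1+i_2=m}\qm{x}{i_0}_{q^2}\qm{2x+D+2i_0}{i_1}
\qm{x+D+2i_0+i_1}{i_2}_{q^2}\qs{-D-2m}{k-i_1-2i_2}.
\end{multline*}
\end{lemma}
\begin{proof}
Multiply both sides by $z^kP_{D+2m}(-z)$ and sum over $k$. On the right this
replaces the last factor by $z^{i_1+2i_2}$. On the left, \eqref{split} in base
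$q^2$ and \eqref{P} give
\begin{equation*}
\sum_{n'+n''=m}\varepsilon_{n'}(q^2)\,\varepsilon_{n''}(q^{-2})\,q^{x(n'-n'')}
\frac{P_{D+2m}(-z)}{P_D(-zq^{n''-n'})}.
\end{equation*}
The quotient consists of the last $2n'$ and the first $2n''$ factors of
$P_{D+2m}(-z)$. Hence this sum is $[\zeta^m]\,G\overline G$, where
\begin{align*}
G&=\sum_{n\ge0}\zeta^n\varepsilon_n(q^2)\,q^{xn}
\prod_{l=0}^{2n-1}\bigl(1+zq^{(D-1)/2+m-l}\bigr)\\
&=\sum_{n,h\ge0}\zeta^nz^h\varepsilon_n(q^2)\,q^{xn+h(D+2m)/2-2hn+h^2/2}\qbin{2n}{h}.
\end{align*}
Expand $\qbin{2n}{h}$ by \eqref{quad}. For $n=i_0+i_1+i_2$ and $h=i_1+2i_2$ we
have
\begin{equation*}
n^2-2hn+\tfrac12h^2+2i_0i_2=
\bigl(i_0^2+\tfrac12i_1^2+i_2^2\bigr)-\bigl(i_1^2+2i_1i_2+2i_2^2\bigr).
\end{equation*}
It follows that $G=G_\lambda(\zeta,\zeta z,\zeta z^2)$ with
\begin{equation*}
w=(2,1,2),\qquad\lambda=(x,\;2x+D+2m,\;x+D+2m),\qquad
A=\begin{pmatrix}0&0&0\\0&-2&-2\\0&-1&-2\end{pmatrix}.
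\end{equation*}
Now apply lemma~\ref{lemD} and use $i_0+i_1+i_2=m$ in the upper entries.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thmpos}]
Since $d\ge0$, the sum in \eqref{Om} runs over all $l\ge0$. Apply
lemma~\ref{lemQ} with $D=d+1$, $x=d+N$ and $k=N-l$. This produces the first
three factors of \eqref{Ompos} and leaves
\begin{equation*}
\sum_{l\ge0}\qs{-d-2m-1}{\tilde N-l}\qs{d+l+\gamma}{\gamma+\delta}\qm{c+l}{l},
\qquad \tilde N=N-i_1-2i_2 .
\end{equation*}
By \eqref{S3}, the product of the first two factors of this summand is
\begin{equation*}
\sum_{j_1}\qs{2d+2m+\gamma+\tilde N+1}{j_1}
\qs{d+\gamma+\tilde N-j_1}{\gamma+\delta-j_1}\qs{-c-1}{\tilde N-j_1-l}.
\end{equation*}
Put $N'=\tilde N-j_1$. The sum over $l$ vanishes if $N'<0$, and equals
$H(c,N')$ by lemma~\ref{lemH} otherwise. This proves \eqref{Ompos}, in which
all displayed upper entries are nonnegative.
\end{proof}

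\section{$q$-Trinomial identities}\label{secid}
Theorems~\ref{thmcon} and~\ref{thmpos} convert any fermionic formula for a
linear combination of the functions $b(\gamma,\nu;x,y)$ with $xy\ge0$ into a
fermionic formula for a linear combination of $q$-trinomials. We carry this out
for the polynomials \eqref{B}.

\subsection{Doubly bounded $q$-binomial identities}
For coprime positive integers $X,Y$ and integers $\gamma,\nu\ge0$, define
$F_{X,Y}(\gamma,\nu)$ by
\begin{gather*}
F_{1,1}(\gamma,\nu)=\delta_{\gamma,0}\,\delta_{\nu,0},\qquad
F_{X,Y}(\gamma,\nu)=F_{Y,X}(\nu,\gamma),\\
F_{X+Y,Y}(\gamma,\nu)=\sum_{\mu=0}^{\min(\gamma,\nu)}
\qs{2\gamma+\nu-\mu}{\nu-\mu}F_{X,Y}(\gamma-\mu,\mu).
\end{gather*}
Thus $F_{X,Y}$ is a fermionic sum with one binomial for each step of the
subtractive Euclidean algorithm applied to $(X,Y)$. For example,
\begin{equation}\label{Funi}
F_{X,1}(\gamma,\nu)=
\sum_{\substack{\nu=\nu_0\ge\nu_1\ge\dots\ge\nu_{X-1}=0\\\nu_1+\dots+\nu_{X-1}=\gamma}}\;
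\prod_{k=1}^{X-1}\qs{\nu_{k-1}-\nu_k+2(\nu_k+\dots+\nu_{X-1})}{\nu_{k-1}-\nu_k}.
\end{equation}
The following identities belong to the Burge tree~\cite{Burge93,FLW98}.

\begin{lemma}\label{lemF}
Let $R,S$ be integers with $0\le R\le X$, $0\le S\le Y$ and $|XS-YR|=1$. Then
\begin{equation}\label{FB}
F_{X,Y}(\gamma,\nu)=\sum_{j\in\Z}
\bigl\{q^j\,b(\gamma,\nu;Xj,Yj)-b(\gamma,\nu;Xj+R,Yj+S)\bigr\}.
\end{equation}
\end{lemma}
\begin{proof}
There are exactly two such pairs, $(R,S)$ and $(X-R,Y-S)$, and the substitution
$j\to-1-j$ in the second term shows that they give the same sum. In every term
the last two arguments of $b$ have nonnegative product. By lemma~\ref{lemB} and
the symmetries of $b$, the right-hand side therefore obeys the same recurrences
as $F_{X,Y}$.

It remains to treat $X=Y=R=1$ and $S=0$. Put $n=\gamma+\nu$. The right-hand
side of \eqref{FB}, multiplied by $q^{\gamma\nu}$, is
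\begin{equation*}
\sum_{j\in\Z}q^{j^2+j}\Bigl\{\qbin{n}{\gamma+j}\qbin{n}{\gamma-j}
-\qbin{n+1}{\gamma+j+1}\qbin{n-1}{\gamma-j-1}\Bigr\}.
\end{equation*}
This equals $1$ for $n=0$. For $n\ge1$ apply
$\qbin{n}{k}=\qbin{n-1}{k-1}+q^k\qbin{n-1}{k}$ to the second and third
binomials. The summand becomes $t_j-t_{j+1}$ with
$t_j=q^{j^2+\gamma}\qbin{n}{\gamma+j}\qbin{n-1}{\gamma-j}$, so the sum is zero.
\end{proof}

\subsection{Polynomial identities}
We can now state our main result.

\begin{theorem}\label{thmmain}
Let $p,p'$ be coprime integers with $p<p'<3p/2$. For all $L\ge0$ the polynomial
\eqref{B} has the fermionic representation
\begin{equation}\label{main}
B_L(p,p')=\sum_{\gamma,\nu\ge0}C_L(\gamma,\nu)\,F_{3p-2p',\,p'-p}(\gamma,\nu),
\end{equation}
with $C_L$ as in theorem~\ref{thmpos}.
\end{theorem}
\begin{proof}
Put $X=3p-2p'$ and $Y=p'-p$, so that $p=X+2Y$ and $p'=X+3Y$. Then $X$ and $Y$
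are positive and coprime. Choose $R,S$ as in lemma~\ref{lemF} and put $r=R+2S$
and $s=R+3S$. We have $1\le r<p$, $1\le s<p'$ and $|p'r-ps|=|XS-YR|=1$. The
only other pair with these properties is $(p-r,p'-s)$, which gives the same
polynomial \eqref{B}.

Multiply \eqref{FB} by $C_L(\gamma,\nu)$ and sum over $\gamma$ and $\nu$ using
theorem~\ref{thmcon}. In the first term $(u,v)=(p'j,pj)$ and in the second
$(u,v)=(p'j+s,pj+r)$, so the result is \eqref{B}.
\end{proof}

For the unitary models $M(p,p+1)$ with $p\ge3$, the last factor in \eqref{main}
is \eqref{Funi} with $X=p-2$. In particular
\begin{equation*}
B_L(3,4)=C_L(0,0),
\end{equation*}
so the E$_8$ polynomial of~\cite{WP94} is the simplest of our connection
coefficients. To illustrate, let $L=4$. The nonzero terms of \eqref{C} have
$\beta=0,2,3,4$, and they give
\begin{equation*}
C_4(0,0)=1+q^4\Bigl(\qm{3}{1}_{q^2}+H(0,2)\Bigr)+q^6+q^8
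=1+q^2+q^3+2q^4+q^5+2q^6+q^8,
\end{equation*}
which is indeed $\qbin{4}{0}_2-q\qbin{4}{2}_2$.

\subsection{Character identities}
Finally we let $L$ tend to infinity. Given nonnegative integers
$m_0,i_0,i_1,i_2,j_0,j_1,n_1,n_2,\gamma$ and $\eta'\in\{0,1\}$, put
\begin{gather*}
m=i_0+i_1+i_2,\qquad \rho=2m+j_0+j_1,\\
N'=2n_1+3n_2+3\eta',\qquad N=N'+i_1+2i_2+j_1,
\end{gather*}
and define $Q$ by
\begin{align*}
2Q={}&(\rho+N+2m_0)^2+(\rho+N)^2-2mN-\rho N'-(j_0+j_1)(\gamma+N')\\
&+j_0^2-(2m+1)j_1-2(i_0i_1+2i_0i_2+i_1i_2-i_0)\\
&-(4n_1^2+10n_1n_2+5n_2^2-2n_1-n_2)-6\eta'(2n_1+2n_2+1).
\end{align*}

\begin{corollary}
For coprime $p<p'<3p/2$ and $r,s$ as in \eqref{chi},
\begin{equation*}
\chi^{(p,p')}_{r,s}(q)=\sum
\frac{q^Q\,F_{3p-2p',\,p'-p}(\gamma,\nu)}
{(q^2;q^2)_{m_0}(q^2;q^2)_{i_0}(q)_{i_1}(q^2;q^2)_{i_2}(q)_{j_0}(q)_{j_1}(q)_{n_1}(q)_{n_2}}
\qs{\gamma}{j_0+j_1-\gamma-2\nu},
\end{equation*}
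where the sum is over $\eta'\in\{0,1\}$ and all nonnegative values of $\gamma$,
$\nu$ and the eight variables in the denominator.
\end{corollary}
\begin{proof}
The left-hand side of \eqref{main} tends to $\chi^{(p,p')}_{r,s}(q)$
coefficientwise. We claim that the terms on the right with a given value of
$\beta$ in \eqref{C} have order at least $\beta^2/2$ in $q$, uniformly in $L$.
Indeed, suppose $F_{3p-2p',\,p'-p}(\gamma,\nu)$ is replaced by
$b(\gamma,\nu;0,0)$. This does not increase the order of any term, because the
former has order at least $-\gamma\nu$ by \eqref{FB} and the latter has order
exactly $-\gamma\nu$. By \eqref{tauom}, the modified terms add up, without
cancellation, to $q^{L\beta/2}\tau(L-\beta,\beta;0,0)$. By \eqref{conv},
$\tau(\alpha,\beta;0,0)$ has order at least $-\alpha\beta/2$, and the claim
follows.

We may therefore take the limit for each $\beta$ separately. For $L\ge2\beta$
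we have $d\ge0$, so \eqref{Ompos} and \eqref{H} apply. Use \eqref{conv} on the
eight binomials that depend on $L$. In view of \eqref{constr}, the resulting
exponent of $q$ is $3\eta L$ plus a quantity independent of $L$. Hence only the
terms with $\eta=0$ survive. Their exponent can be computed by setting $d=0$,
and equals $Q$. The eight binomials tend to the reciprocals of the factors in
the denominator, and $\delta=j_0+j_1-\gamma$.
\end{proof}

We close with two limitations. First, the right-hand side of \eqref{main}
consists of five multiple sums, one for $d<0$ and four for $d\ge0$. For
$M(3,4)$ it is not the same expression as the single E$_8$ sum, and we do not
claim that it exhibits the particle spectrum of the perturbed theory. Second,
we have not treated the models with $p'>3p/2$, in which $\phi_{1,2}$ has
negative weight. The proof of theorem~\ref{thmpos} uses the fact that
$f(M,\rho)$ is given by one Laurent polynomial in $q^{M/2}$ for all $M\ge0$.
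This property is lost if the transformation is iterated, and the problem for
those models remains open.

\appendix
\section{Some $q$-series formulas}
Put $[a]_k=[a][a+1]\cdots[a+k-1]$. In this notation the $q$-Saalsch\"utz sum
\cite[(II.12)]{GR90} has the same form as its classical limit,
\begin{equation*}
\sum_{k=0}^n\frac{[a]_k[b]_k[-n]_k}{[1]_k[c]_k[1+a+b-c-n]_k}
=\frac{[c-a]_n[c-b]_n}{[c]_n[c-a-b]_n}.
\end{equation*}
Let $m,n\ge0$ and let $x,y$ be generic. Taking $(a,b,c)$ equal to
$(x+y+1,-m,y-m+1)$, $(-m-y,x+1,1-y)$ and $(y-x,-m,-x)$ gives, respectively,
\begin{align}
\sum_k\qs{x+y+k}{k}\qs{y}{m-k}\qs{x}{n-k}&=\qs{x+m}{n}\qs{y+n}{m},\label{S1}\\
\sum_k\qs{m+y}{k}\qs{n-y}{n-k}\qs{x+k}{m+n}&=\qs{x}{m}\qs{x+y}{n},\label{S2}\\
\sum_k\qs{x-y}{k}\qs{x-k}{n-k}\qs{y-n}{m-k}&=\qs{y}{m}\qs{x-m}{n}.\label{S3}
\end{align}
These are identities of Laurent polynomials in $q^{x/2}$ and $q^{y/2}$, so they
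hold for all $x,y\in\Z$. Both sides of \eqref{S1} and \eqref{S3} vanish if $m$
or $n$ is negative.

Let $\Phi(a,b;c;z)=\sum_{k\ge0}[a]_k[b]_kz^k/([1]_k[c]_k)$. If $c-a-b$ is a
nonnegative integer, Heine's transformation \cite[(III.3)]{GR90} reads
\begin{equation}\label{Euler}
\Phi(a,b;c;z)=P_{c-a-b}(z)\,\Phi(c-a,c-b;c;z).
\end{equation}

We also use the quadratic expansion (cf.~\cite{BW05})
\begin{equation}\label{quad}
\qbin{2n}{h}=\sum_{\substack{i_0+i_1+i_2=n\\i_1+2i_2=h}}
\frac{q^{2i_0i_2}(q^2;q^2)_n}{(q^2;q^2)_{i_0}(q)_{i_1}(q^2;q^2)_{i_2}}.
\end{equation}
For $h\le n$ this is the $q$-Chu--Vandermonde evaluation \cite[(II.7)]{GR90} of
\begin{equation*}
{}_2\phi_1(q^{-h},q^{1-h};q^{2n-2h+2};q^2,q^{2n+1}),
\end{equation*}
and the case $h>n$ follows by interchanging $i_0$ and $i_2$.

Lastly, the Rogers--Selberg identity \cite[\S2.7]{GR90} is
\begin{equation}\label{RS}
(aq)_\infty\sum_{n\ge0}\frac{a^nq^{n^2}}{(q)_n}
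=1+\sum_{n\ge1}(-1)^na^{2n}q^{n(5n-1)/2}(1-aq^{2n})\frac{(aq)_{n-1}}{(q)_n}.
\end{equation}

\begin{thebibliography}{99}

\bibitem{AB87} G.~E. Andrews and R.~J. Baxter, Lattice gas generalization of
the hard hexagon model. III. $q$-Trinomial coefficients, J. Stat. Phys.
\textbf{47} (1987), 297--330.

\bibitem{ABF84} G.~E. Andrews, R.~J. Baxter and P.~J. Forrester, Eight-vertex
SOS model and generalized Rogers--Ramanujan-type identities, J. Stat. Phys.
\textbf{35} (1984), 193--266.

\bibitem{BM96} A.~Berkovich and B.~M. McCoy, Continued fractions and fermionic
representations for characters of $M(p,p')$ minimal models, Lett. Math. Phys.
\textbf{37} (1996), 49--66.

\bibitem{BMP98} A.~Berkovich, B.~M. McCoy and P.~A. Pearce, The perturbations
$\phi_{2,1}$ and $\phi_{1,5}$ of the minimal models $M(p,p')$ and the trinomial
analogue of Bailey's lemma, Nucl. Phys. B \textbf{519} (1998), 597--625.

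\bibitem{BMS98} A.~Berkovich, B.~M. McCoy and A.~Schilling,
Rogers--Schur--Ramanujan type identities for the $M(p,p')$ minimal models of
conformal field theory, Comm. Math. Phys. \textbf{191} (1998), 325--395.

\bibitem{BW05} A.~Berkovich and S.~O. Warnaar, Positivity preserving
transformations for $q$-binomial coefficients, Trans. Amer. Math. Soc.
\textbf{357} (2005), 2291--2351.

\bibitem{BMW11} O.~Blondeau-Fournier, P.~Mathieu and T.~A. Welsh, Half-lattice
paths and Virasoro characters, arXiv:1109.0578.

\bibitem{Burge93} W.~H. Burge, Restricted partition pairs, J. Combin. Theory
Ser. A \textbf{63} (1993), 210--222.

\bibitem{FFJMT08} B.~Feigin, E.~Feigin, M.~Jimbo, T.~Miwa and Y.~Takeyama, A
$\phi_{1,3}$-filtration of the Virasoro minimal series $M(p,p')$ with
$1<p'/p<2$, Publ. Res. Inst. Math. Sci. \textbf{44} (2008), 213--257.

\bibitem{FLW98} O.~Foda, K.~S.~M. Lee and T.~A. Welsh, A Burge tree of
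Virasoro-type polynomial identities, Int. J. Mod. Phys. A \textbf{13} (1998),
4967--5012.

\bibitem{FB85} P.~J. Forrester and R.~J. Baxter, Further exact solutions of the
eight-vertex SOS model and generalizations of the Rogers--Ramanujan identities,
J. Stat. Phys. \textbf{38} (1985), 435--472.

\bibitem{GR90} G.~Gasper and M.~Rahman, \emph{Basic Hypergeometric Series},
Cambridge University Press, 1990.

\bibitem{KMT18} A.~Kato, Y.~Mizuno and Y.~Terashima, Quiver mutation sequences
and $q$-binomial identities, Int. Math. Res. Not. (2018), 7335--7358.

\bibitem{KRSS19} P.~Kucharski, M.~Reineke, M.~Sto\v{s}i\'c and P.~Su{\l}kowski,
Knots-quivers correspondence, Adv. Theor. Math. Phys. \textbf{23} (2019),
1849--1902.

\bibitem{W99} S.~O. Warnaar, $q$-Trinomial identities, J. Math. Phys.
\textbf{40} (1999), 2514--2530.

\bibitem{W01} S.~O. Warnaar, Refined $q$-trinomial coefficients and character
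identities, J. Stat. Phys. \textbf{102} (2001), 1065--1081.

\bibitem{W03} S.~O. Warnaar, The generalized Borwein conjecture. II. Refined
$q$-trinomial coefficients, Discrete Math. \textbf{272} (2003), 215--258.

\bibitem{WP94} S.~O. Warnaar and P.~A. Pearce, Exceptional structure of the
dilute A$_3$ model: E$_8$ and E$_7$ Rogers--Ramanujan identities, J. Phys. A
\textbf{27} (1994), L891--L897.

\bibitem{WP96} S.~O. Warnaar and P.~A. Pearce, A-D-E polynomial and
Rogers--Ramanujan identities, Int. J. Mod. Phys. A \textbf{11} (1996),
291--311.

\bibitem{WPSN94} S.~O. Warnaar, P.~A. Pearce, K.~A. Seaton and B.~Nienhuis,
Order parameters of the dilute A models, J. Stat. Phys. \textbf{74} (1994),
469--531.

\bibitem{Welsh05} T.~A. Welsh, Fermionic expressions for minimal model Virasoro
characters, Mem. Amer. Math. Soc. \textbf{175} (2005), no.~827.

\end{thebibliography}

\end{document}
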